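\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\load}{\operatorname{load}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\title{Weighted Matching in Massive Graphs:\\ A Tight Analysis of EDCS with Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{edge-degree constrained subgraph} (EDCS) is a standard sparsifier for approximating maximum matchings in massive graphs. Azarmehr, Behnezhad, and Roghani [ICML'24] characterized its approximation ratio $\rho(\beta,\beta^-)$ in unweighted bipartite graphs by a linear program. The known weighted versions of the EDCS have size bounds that grow with the weights.

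\smallskip
We extend the tight analysis to edge-weighted graphs, with degree bounds that do not depend on the weights. We define a weighted EDCS by local conditions which reduce to the usual ones for unit weights. It always exists and has maximum degree less than $\beta$. When $\beta^-$ is even and $\beta^-\ge16(\beta-\beta^-)^2$, its ratio in \emph{weighted general} graphs is exactly $2\beta^-/(2\beta+\beta^--2)$, the same as in unweighted bipartite graphs. In particular, maximum degree $16$ suffices for a $2/3$-approximation. The same method gives a one-way protocol for $(2/3-\epsilon)$-approximate weighted matching that sends $O(n/\epsilon)$ edges.

\smallskip
A second construction covers all parameters. For all $\beta>\beta^-\ge1$, the unfolding of a weighted bipartite graph has an EDCS supported on a subgraph of maximum degree at most $(\beta-1)^2$. The ratio of such sparsifiers is exactly $\rho(\beta,\beta^-)$. We also determine their ratio in general graphs for $\beta^-=\beta-1$ and $\beta\ge16$, where it exceeds $2/3$ for even $\beta$.
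\end{abstract}

\section{Introduction}

In the maximum weight matching problem we are given a graph with positive edge weights, and we look for vertex-disjoint edges of the largest total weight. The weights record the value of each pairing, such as a bid or a similarity score. When the graph is too large for one machine, a common approach is to replace it by a sparse subgraph that still contains a good matching.

\paragraph{Matching Sparsifiers:} For unweighted graphs, the edge-degree constrained subgraph (EDCS) of Bernstein and Stein \cite{BS15} is such a subgraph. Its local definition has made it useful in dynamic algorithms \cite{BS15,BS16}, communication protocols \cite{AB19}, and streaming \cite{Ber20}. We ask how much of its \emph{exact} guarantee survives when the edges have arbitrary weights and the sparsifier may not grow with them.

\subsection*{Background}

\begin{definition}[\cite{BS15}]\label{def:edcs}
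Let $\beta>\beta^-\ge1$ be integers. A subgraph $H$ of an unweighted graph $G$ is a $(\beta,\beta^-)$-EDCS if $\deg_H(u)+\deg_H(v)$ is at most $\beta$ for every edge $uv\in H$, and at least $\beta^-$ for every edge $uv\in G\setminus H$.
\end{definition}

If $\beta\ge1/\epsilon$ and $\beta^-\ge(1-\epsilon)\beta$, an EDCS contains a $(2/3-O(\epsilon))$-approximate maximum matching \cite{BS15,BS16,AB19,Beh21}. Let $\rho(\beta,\beta^-)\le1$ be its worst-case approximation ratio in unweighted bipartite graphs.

\begin{proposition}[Azarmehr, Behnezhad, and Roghani \cite{ABR24}]\label{prop:abr}
For all $\beta>\beta^-\ge1$, the number $1/\rho(\beta,\beta^-)$ is the optimal value of an explicit linear program.
\end{proposition}

Their numerical solutions show that the ratio can exceed $2/3$. The largest value they found is $\rho(6,5)\approx.6774$.

There are two earlier approaches to edge weights, both for integer weights at most $W$. Huang and Sellier \cite{HS22} replace the degrees in Definition~\ref{def:edcs} by weighted degrees. They obtain the ratio $1/(2-\frac1{2W}+\epsilon)$ with $\beta$ polynomial in $W/\epsilon$, and show that this is tight for their definition. This ratio tends to $1/2$ as $W$ grows.

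Bernstein, Dudeja, and Langley \cite{BDL21} instead take an ordinary EDCS of the \emph{unfolded graph} of Kao, Lam, Sung, and Ting \cite{KLST01}, which has $W$ copies of each vertex. This gives $2/3-\epsilon$, also in general graphs, with $O(\beta nW)$ edges. See \cite{HW24} for its use in random-order streams and \cite{DG26} for an analogous reduction for matroid intersection. Weight-bucketing reductions \cite{GP13} trade the factor $W$ for the logarithm of the weight range and factors depending on $\epsilon$, at a further loss of $\epsilon$ in the ratio. See \cite{Che26} for a recent, more efficient reduction of the weight range.

\subsection*{Our Contribution}

We let two adjacent edges see each other only up to the smaller of their weights. For a subgraph $H$ and any edge $e$ of $G$, define
\[
\load_H(e)=\sum_{\substack{f\in H,\ f\ne e\\ f\text{ adjacent to }e}}\min\{w_e,w_f\}.
\]

\begin{definition}\label{def:wedcs}
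A subgraph $H$ of a weighted graph $G$ is a \emph{weighted $(\beta,\beta^-)$-EDCS}\footnote{In \cite{BS15} this name refers to a different object, an EDCS of an unweighted graph in which edges may be repeated.} if:
\begin{enumerate}[label=\textup{(P\arabic*)},itemsep=0pt]
\item every $f\in H$ has slack $\sigma_f:=(\beta-1)w_f-\load_H(f)>0$;
\item every $e\in G\setminus H$ has slack $\sigma_e:=\load_H(e)-\beta^-w_e\ge0$;
\item whenever $f\in H$ and $e\in G\setminus H$ are adjacent, $\sigma_e+\sigma_f\ge\min\{w_e,w_f\}$.
\end{enumerate}
\end{definition}

For unit weights, (P1) and (P2) are the two conditions of Definition~\ref{def:edcs}, and (P3) follows from $\sigma_f\ge1$. For general weights, (P3) is a substitute for this integrality. The simpler requirement $\load_H(f)\le(\beta-2)w_f$ for $f\in H$, together with (P2), implies all three conditions, so our guarantees apply to it as well.

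\paragraph{Our Results:} A weighted EDCS exists for all $\beta>\beta^-\ge1$ and all positive real weights, and its maximum degree is at most $\beta-1$. We prove three results.
\begin{enumerate}
\item \emph{An exact ratio} (Theorem~\ref{thm:main}). If $\beta^-$ is even and $\beta^-\ge16(\beta-\beta^-)^2$, then the ratio of the weighted EDCS in weighted general graphs is
\[
\frac{2\beta^-}{2\beta+\beta^--2}=\rho(\beta,\beta^-).
\]
Thus neither weights nor odd cycles cause any loss. A weighted $(17,16)$-EDCS has ratio exactly $2/3$, and no parameters do better (Proposition~\ref{prop:limit}).

\item \emph{A robust bound} (Theorem~\ref{thm:robust}). For $\beta\ge1/\epsilon$ and $\beta^-\ge(1-\epsilon)\beta$ the ratio is at least $2/3-O(\epsilon)$, and this persists when arbitrary edges are added to both $G$ and $H$. It gives a one-way protocol for weighted matching that sends $O(n/\epsilon)$ edges, whatever the weights.

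\item \emph{All parameters} (Theorem~\ref{thm:unfold}). The unfolding of a weighted bipartite graph always has a $(\beta,\beta^-)$-EDCS whose edges come from a subgraph of maximum degree at most $(\beta-1)^2$. This removes the factor $W$ from the sparsifier of \cite{BDL21} with no loss in the ratio. So Proposition~\ref{prop:abr}, including the value $.6774$, extends to weighted bipartite graphs for every $\beta>\beta^-\ge1$. In general graphs we find the exact ratio for $\beta^-=\beta-1$ and $\beta\ge16$.
\end{enumerate}

\paragraph{Our Analysis:} We view each vertex as a half-line of \emph{levels}, in the spirit of \cite{KLST01}. The degree at level $s$ counts the incident edges of weight at least $s$, and the load is an integral of these degrees. We then charge an optimal matching of $G$, level by level, to an optimal dual solution for $H$. Each level contributes a quadratic inequality in a single degree.

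Summing edge-degree constraints to obtain squared degrees is an idea from the unweighted proofs \cite{BS15,AB19}. Charging to a weighted vertex cover appears in \cite{HS22}. Like Behnezhad \cite{Beh21}, we handle odd sets directly and avoid random bipartitions.

\section{Preliminaries}

Graphs are finite and simple, have $n$ vertices, and have positive edge weights $w_e$. Subgraphs are spanning. We write $\mu(G)$ for the maximum weight of a matching in $G$, and $x^+$ for $\max\{x,0\}$. The \emph{approximation ratio} of a class of sparsifiers is the infimum of $\mu(H)/\mu(G)$ over all graphs $G$ with an edge and all sparsifiers $H$ of $G$ in the class.

\begin{proposition}[Edmonds \cite{Edm65}; see {\cite[Chapters 25--26]{Sch03}}]\label{prop:dual}
For every weighted graph $F$ there are vertex values $y_u\ge0$, a laminar family $\mathcal B$ of vertex sets of odd size at least $3$, and values $z_B>0$ for $B\in\mathcal B$, such that
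\[
y_u+y_v+\sum_{B\ni u,v}z_B\ge w_{uv}\quad\text{for all }uv\in F,
\qquad
\sum_uy_u+\sum_B\frac{|B|-1}2z_B=\mu(F).
\]
\end{proposition}

Our tight instances are variants of the example in \cite{BS15}. The \emph{block} $T(k,m)$ is a complete bipartite graph between $k$ \emph{hubs} and $m$ \emph{ports}, with a pendant edge attached to each hub. Ports have degree $k$ and hubs have degree $m+1$. The hubs cover all edges of the block.

\section{A New Analysis of the EDCS via Levels}

\subsection{Existence and Sparsity}

\begin{proposition}\label{prop:exist}
Let $\beta>\beta^-\ge1$. Every weighted graph has a weighted $(\beta,\beta^-)$-EDCS, and each such subgraph has maximum degree at most $\beta-1$. For integer weights at most $W$, local search finds one in $O(\beta^2nW)$ moves.
\end{proposition}

\begin{proof}
If $f$ is the lightest edge of $H$ at $u$, then $\load_H(f)\ge(\deg_H(u)-1)w_f$. So (P1) implies $\deg_H(u)\le\beta-1$.

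Decreasing $\beta^-$ only increases slacks, so we may assume $\beta^-=\beta-1$. As in the unweighted case we use a potential function:
\[
\Phi(H)=(\beta-1)\sum_{f\in H}w_f-\sum_{\{f,f'\}\subseteq H\text{ adjacent}}\min\{w_f,w_{f'}\}.
\]
Deleting $f$ changes $\Phi$ by $-\sigma_f$, and inserting $e$ changes it by $-\sigma_e$. Replacing $f$ by an adjacent $e$ changes it by $\min\{w_e,w_f\}-\sigma_e-\sigma_f$.

Start from the empty subgraph. Repair violations of (P1), (P2), and (P3) by these three moves, giving priority to deletions. Deletions do not decrease $\Phi$ and the other moves strictly increase it, so the process stops. For integer weights, an insertion or replacement gains at least $1$. It is made only when (P1) holds, and then $\Phi\le\beta^2nW$. There are no more deletions than insertions.
\end{proof}

\subsection{The Charging Scheme}

Fix a maximum weight matching $M^*$ of $G$, a subgraph $F\subseteq G$, and a dual solution for $F$ as in Proposition~\ref{prop:dual}. For $B\in\mathcal B$ let $Z_B=\sum_{B'\supsetneq B}z_{B'}$ and $I_B=(Z_B,Z_B+z_B]$. The sets containing a given vertex form a chain, so their intervals are disjoint.

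A \emph{level} is a pair $(u,s)$ of a vertex and a real $s>0$. It is a \emph{cover level} if $s\le y_u$. It is a \emph{blossom level of $B$} if $u\in B$ and $s-y_u\in I_B$. All other levels are \emph{free}. For $e=uv\in F$ and $0<s\le w_e$, put
\[
\chi_e(u,s)=\begin{cases}1&\text{if }s\le y_u,\\ 1/2&\text{if }y_u<s\le w_e-y_v,\\ 0&\text{otherwise.}\end{cases}
\]
The definition gives
\begin{equation}\label{eq:cover}
\chi_e(u,s)+\chi_e(v,w_e-s)\ge1\qquad\text{for }0<s<w_e.
\end{equation}
Hence the integrals of $\chi_e$ at the two endpoints sum to at least $w_e$.

Call $e$ \emph{active} at $(u,s)$ if $\chi_e(u,s)=1/2$. If $e$ is active at $(u,y_u+h)$, then $0<h\le w_e-y_u-y_v$, so it is also active at $(v,y_v+h)$. The intervals of the sets containing both $u$ and $v$ partition $(0,\sum_{B\ni u,v}z_B]$. By dual feasibility, one of them contains $h$. So both levels are blossom levels of one set $B\ni u,v$. In particular, $\chi_e=0$ on free levels, $\chi_e=1$ on cover levels, and $\chi_e\in\{0,1/2\}$ on blossom levels.

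\begin{lemma}\label{lem:charge}
Let $\Gamma,\gamma\ge0$. For each vertex $u$ let $D(u,\cdot)$ be a step function of bounded support. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $D\le0$ on free levels;
\item $D\le\Gamma$ on cover levels;
\item $D\le\Gamma/2-\gamma$ on blossom levels;
\item $D\le\gamma r$ on every blossom level with $r$ active edges, none of them in $M^*$.
\end{enumerate}
Then $\sum_u\int_0^\infty D(u,s)\,ds\le\Gamma\mu(F)$.
\end{lemma}

\begin{proof}
Free and cover levels contribute at most $\Gamma\sum_uy_u$. Fix $B$ and $h\in I_B$, and consider the levels $(u,y_u+h)$ for $u\in B$. An edge active at one of them lies inside $B$ and is active at both its endpoints. Since $|B|$ is odd, one of these levels has no active edge of $M^*$. It has at most $|B|-1$ active edges, because the graph is simple. Applying (d) to it and (c) to the others gives
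\[
\sum_{u\in B}D(u,y_u+h)\le\gamma(|B|-1)+(|B|-1)(\Gamma/2-\gamma)=\Gamma\,\frac{|B|-1}2.
\]
Now integrate over $h\in I_B$ and sum over $B$.
\end{proof}

We use the lemma in the same way three times. Each level has a \emph{need}, and it receives an \emph{income}, possibly negative, from some incident edges. Needs and incomes that we do not specify are zero. We let $D$ be the need minus the total income. The incomes from each edge, integrated over both endpoints, will sum to at most $0$. The needs at the two endpoints of each $o\in M^*$ will integrate to at least $\kappa w_o$, for a constant $\kappa$. Lemma~\ref{lem:charge} then gives
\[
\kappa\,\mu(G)\le\Gamma\mu(F).
\]

In each case $D$ is given by a formula that is nondecreasing in every $\chi_e$. So for (c) we may set all $\chi_e=1/2$. For (a) and (d), it suffices that $D\le0$ when all $\chi_e=0$, and that each active edge outside $M^*$ adds at most $\gamma$.

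For the rest of this section, $d=d(u,s)$ is the number of edges $f\in H$ at $u$ with $w_f\ge s$. Only these edges give income to $(u,s)$. For every edge $e=uv$ of $G$,
\begin{equation}\label{eq:load}
\int_0^{w_e}\big(d(u,s)+d(v,s)\big)\,ds=
\begin{cases}\load_H(e)+2w_e&\text{if }e\in H,\\ \load_H(e)&\text{if }e\notin H.\end{cases}
\end{equation}

\subsection{A Robust Bound}

We begin with the simplest use of the scheme. Following \cite{Ber20}, we allow edges of small load outside $H$, provided that they are kept in a larger subgraph $F$.

\begin{theorem}\label{thm:robust}
Let $p\ge8$ and $q\ge p/2$, and let $H\subseteq F\subseteq G$ be weighted graphs. Suppose that $\load_H(f)\le(p-2)w_f$ for all $f\in H$, and $\load_H(e)\ge qw_e$ for all $e\in G\setminus F$. Then
\[
\mu(F)\ge\frac{4q-2p}{4q-p}\,\mu(G).
\]
\end{theorem}

\begin{proof}
Let $a=q-p/2$, $\kappa=ap$, $\Gamma=ap+p^2/4$, and $\gamma=p/2$. Then $\kappa/\Gamma$ is the claimed ratio.

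Each $f\in H$ gives income $d-p\chi_f$. Its total is at most $0$ by \eqref{eq:cover} and \eqref{eq:load}. At an endpoint of $o\in M^*$, each level $s\le w_o$ has need $\kappa\chi_o$ if $o\in F$, and need $2ad-a^2$ otherwise. The total is at least $\kappa w_o$ in the first case, and at least $(2aq-2a^2)w_o=\kappa w_o$ in the second.

When all $\chi_e=0$, we have $D\le(2ad-a^2)^+-d^2\le0$. An active edge outside $M^*$ adds at most $p/2$. This proves (a) and (d). When all $\chi_e$ equal $x\in\{1/2,1\}$, maximizing over $d$ gives
\[
D\le\max\{\kappa x,\ 2ad-a^2\}+d(px-d)\le\kappa x+p^2x^2/4.
\]
For $x=1$ this is $\Gamma$. For $x=1/2$ it is $\Gamma/2-p^2/16\le\Gamma/2-\gamma$.
\end{proof}

For a weighted $(\beta,\beta^-)$-EDCS, take $F=H$, $p=\beta+1$, and $q=\beta^-$. With $\beta^-=(1-\delta)\beta$ the bound is $\frac23-\frac49\delta-O(\delta^2+\frac1\beta)$. Claim~\ref{clm:example} below, with $k=\ceil{\beta^-/2}$, shows that the coefficient $4/9$ is optimal.

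\begin{corollary}
Suppose the edges of a weighted graph are split arbitrarily between Alice and Bob, and let $0<\epsilon<1$. Alice can deterministically send $O(n/\epsilon)$ of her edges, with their weights, so that Bob finds a $(2/3-\epsilon)$-approximate maximum weight matching.
\end{corollary}

\begin{proof}
Alice sends a weighted $(\beta,\beta-1)$-EDCS $H$ of her edges, with $\beta=\ceil{1/\epsilon}+6$. Let $F$ consist of $H$ and Bob's edges. Theorem~\ref{thm:robust} with $p=\beta+1$ and $q=\beta-1$ gives the ratio $\frac{2\beta-6}{3\beta-5}=\frac23-\frac8{9\beta-15}\ge\frac23-\epsilon$.
\end{proof}

No constant above $2/3$ is possible with near-linear communication, even for unweighted bipartite graphs \cite{GKK12}.

\subsection{The Exact Ratio}

\begin{theorem}\label{thm:main}
Let $\beta>\beta^-$ be integers such that $\beta^-$ is even and $\beta^-\ge16(\beta-\beta^-)^2$. For every weighted graph $G$ and every weighted $(\beta,\beta^-)$-EDCS $H$ of $G$,
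\[
\mu(H)\ge\frac{2\beta^-}{2\beta+\beta^--2}\,\mu(G).
\]
Equality holds for an unweighted bipartite instance, so this ratio equals $\rho(\beta,\beta^-)$. In particular, it is $2/3$ when $\beta\ge17$ is odd and $\beta^-=\beta-1$.
\end{theorem}

Write $b=\beta-1$ and $\beta^-=2k$, so that the ratio is $2k/(b+k)$. We treat the two directions in separate claims.

\begin{claim}\label{clm:example}
For all $1\le k<b$, some unweighted bipartite graph $G$ has a $(b+1,2k)$-EDCS $H$ with $\mu(H)/\mu(G)=2k/(b+k)$.
\end{claim}

\begin{proof}
Let $H$ consist of two copies of $T(k,b-k)$. Obtain $G$ by adding a perfect matching between their sets of ports. The degree sum is at most $b+1$ on the edges of $H$, and is $2k$ on the added edges. The hubs and the pendant edges show that $\mu(H)=2k$. The pendant and added edges form a perfect matching of $G$, of size $2k+(b-k)$.
\end{proof}

\begin{claim}\label{clm:lower}
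Under the hypotheses of Theorem~\ref{thm:main}, $\mu(H)\ge\frac{2k}{b+k}\,\mu(G)$.
\end{claim}

\begin{proof}
We apply the scheme with $F=H$.

\medskip\noindent\textbf{Parameters.}
Let $g=\beta-\beta^-\ge1$. Then $b=2k+g-1$ and $k\ge8g^2$. Put
\begin{gather*}
m=b-k,\qquad \alpha=2m+1=b+g,\qquad t=k-g-1,\qquad \lambda=\frac b{2t},\qquad \gamma=\frac{2b}3,\\
\kappa=2k(m+1)=k(\alpha+1),\qquad \Gamma=\kappa+m(m+1)=b^2+b-k(k-1),\\
\ell(d)=bd-k(k-1).
\end{gather*}
Then $\kappa/\Gamma=2k/(b+k)$. Since $k\le b/2$, we also have $\Gamma\ge3b^2/4+3b/2$. We use four numerical facts.
\begin{enumerate}[label=(N\arabic*)]
\item We have $1\le\lambda\le4/3$, where the upper bound is equivalent to $11g+5\le2k$. Hence $\lambda b/2\le\gamma$. Also $\alpha/2\le\gamma$, since $g\le b/3$.

\item We have $\beta-2t=3g+2$ and $\floor{(3g+2)^2/4}\le t$. For $g=1$ the inequality says $6\le k-2$. For $g\ge2$ it follows from $(3g+2)^2/4\le4g^2\le8g^2-g-1$.

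\item We have $\ell(d)\le\lambda\big(2td-t(t+1)\big)$, because
\[
\lambda t(t+1)=\frac{b(t+1)}2=k^2-\frac{(g+1)k}2-\frac{g(g-1)}2\le k(k-1).
\]

\item Both $\kappa/2+\alpha^2/16$ and $b^2/4+(b+2)^2/12$ are at most $\Gamma/2-\gamma$. For the first, $\Gamma/2-\kappa/2-\alpha^2/16=(\alpha^2-2)/16\ge\alpha\ge\gamma$, since $\alpha\ge17$. For the second, $\Gamma/2-\gamma\ge3b^2/8+b/12$, which exceeds it by $(b^2-6b-8)/24>0$.
\end{enumerate}

\noindent\textbf{Needs.}
Call a vertex \emph{missed} if it is an endpoint of an edge of $M^*\setminus H$, and \emph{ordinary} otherwise. At an endpoint of $o\in M^*\cap H$, each level $s\le w_o$ has need $\kappa\chi_o$. By \eqref{eq:cover}, these needs total at least $\kappa w_o$.

At an endpoint $u$ of $o\in M^*\setminus H$, let $\iota=\iota(u,s)$ be $1$ if $\sigma_o<s\le w_o$, and $0$ otherwise. Each level $s\le w_o$ has need
\[
\ell(d)-(1-\iota)\,b/2.
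\]
By \eqref{eq:load}, the needs at the two endpoints total
\[
b(2kw_o+\sigma_o)-2k(k-1)w_o-b\min\{\sigma_o,w_o\}\ \ge\ \kappa w_o.
\]

\noindent\textbf{Incomes.}
Let $f\in H$ be incident to a missed vertex $u$, whose edge in $M^*$ is $o$. Conditions (P1)--(P3) give
\begin{equation}\label{eq:slack}
\int_0^{w_f}\iota(u,s)\,ds=\big(\min\{w_f,w_o\}-\sigma_o\big)^+\le\sigma_f.
\end{equation}
An edge of $H$ with two ordinary endpoints gives no income. This includes every edge of $M^*\cap H$. The other edges are of two kinds.
\begin{itemize}
\item A \emph{mixed} edge $f$ has one missed endpoint. It gives $d+g-1+\iota-\alpha\chi_f$ at that endpoint, and $d-1-\alpha\chi_f$ at the ordinary one. By \eqref{eq:cover}--\eqref{eq:slack}, its total is at most $\load_H(f)+gw_f+\sigma_f-\alpha w_f=0$.
\item An \emph{inner} edge $f$ has two missed endpoints. It gives $\lambda(d-1+\iota/2-b\chi_f)$ at each. Its total is at most $\lambda(\load_H(f)+\sigma_f-bw_f)=0$.
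\end{itemize}
By (N1), an active edge outside $M^*$ adds at most $\gamma$ to $D$. It remains to bound $D$ by $0$, $\Gamma$, and $\Gamma/2-\gamma$ when all $\chi_e$ have the common value $\chi=0$, $1$, and $1/2$, respectively. Recall that $d$ is an integer with $0\le d\le b$.

\medskip\noindent\textbf{Levels of ordinary vertices.}
If $\chi=0$, the need is zero and all incomes are nonnegative.

Suppose that the level has a positive need. Then one of its $d$ edges is in $M^*$, so at most $d-1$ are mixed. For $\chi=1$, integrality gives
\[
D\le\kappa+(d-1)\big(2m+1-(d-1)\big)\le\kappa+m(m+1)=\Gamma.
\]
For $\chi=1/2$ we get $D\le\kappa/2+(d-1)(\alpha/2-d+1)^+\le\kappa/2+\alpha^2/16$, and (N4) applies.

Suppose that the need is zero. For $\chi=1$ we get $D\le d(\alpha+1-d)\le(m+1)^2\le\Gamma$. For $\chi=1/2$ we get $D\le d(\alpha/2-d+1)^+\le\alpha/2+\alpha^2/16$. Since $\alpha\le\kappa$, (N4) applies again.

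\medskip\noindent\textbf{Levels of missed vertices.}
All $d$ edges are mixed or inner, and $D$ is affine in the number of inner ones. So we may assume that they are all mixed or all inner. The need is $\ell(d)-(1-\iota)b/2$ for $s\le w_o$, and zero for $s>w_o$.

\smallskip\noindent\emph{Case $\chi=0$.} All incomes are nonnegative, which settles $s>w_o$. Let $s\le w_o$. For mixed edges,
\begin{equation}\label{eq:mixed}
D=\begin{cases}-(d-k)(d-k+1)&\text{if }\iota=1,\\ -(d-k)^2-(b/2-k)&\text{if }\iota=0,\end{cases}
\end{equation}
which is at most $0$. For inner edges, (N3) gives
\begin{equation}\label{eq:inner}
D\le\ell(d)-\lambda d(d-1)\le-\lambda(d-t)(d-t-1)\le0.
\end{equation}

\smallskip\noindent\emph{Case $\chi=1$.} Let $J=\beta-d\ge1$ and $x=J-\iota/2$. A mixed edge gives $-(J-\iota)$, and an inner edge gives $-\lambda x$, which is no larger. For $s>w_o$ we get $D\le\lambda dJ\le\beta^2/3\le\Gamma$. For $s\le w_o$ we use $\Gamma-\ell(d)=bJ$ and $b=2\lambda t$:
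\[
\Gamma-D\ \ge\ b\big(x+\tfrac12\big)-\lambda dx\ =\ \lambda\big(t-x(3g+2-J)\big).
\]
Since $0<x\le J$ and $J$ is an integer, $x(3g+2-J)\le\floor{(3g+2)^2/4}$. So $D\le\Gamma$ by (N2).

\smallskip\noindent\emph{Case $\chi=1/2$.} First let the edges be mixed. For $s>w_o$ we have $D\le d(\alpha/2-d)\le\alpha^2/16$. For $s\le w_o$ we add $\alpha d/2$ to \eqref{eq:mixed} and maximize over real $d$. The result is at most $\alpha k/2+\alpha^2/16$ if $\iota=0$, and at most $\alpha(k-\frac12)/2+\frac14+\alpha^2/16$ if $\iota=1$. All three bounds are at most $\kappa/2+\alpha^2/16$.

Now let the edges be inner. For $s>w_o$ we have $D\le\lambda d(b/2+1-d)\le\lambda(b+2)^2/16$. For $s\le w_o$, \eqref{eq:inner} gives
\[
D\le\lambda\Big(\frac{bd}2-(d-t)(d-t-1)\Big)\le\lambda\Big(\frac{bt}2+\frac{(b+2)^2}{16}\Big).
\]
By (N1), both bounds are at most $b^2/4+(b+2)^2/12$. For either kind of edge, (N4) gives $D\le\Gamma/2-\gamma$.

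\smallskip
All conditions of Lemma~\ref{lem:charge} hold, so $\kappa\mu(G)\le\Gamma\mu(H)$.
\end{proof}

Theorem~\ref{thm:main} follows from Claims~\ref{clm:example} and~\ref{clm:lower}. Some restriction on the parameters is necessary for the weighted and unweighted ratios to agree, because the values of $\rho$ above $2/3$ are lost.

\begin{proposition}\label{prop:limit}
For all $\beta>\beta^-\ge1$, the approximation ratio of the weighted $(\beta,\beta^-)$-EDCS is at most $2/3$, even in bipartite graphs.
\end{proposition}

\begin{proof}
It suffices to treat $\beta^-=\beta-1$. For $\beta=2$, take the middle edge of a path with three unit edges. For odd $\beta$, use Claim~\ref{clm:example} with $b=2k$.

For $\beta=2k\ge4$, let $H$ be two copies of $T(k,k)$, and add a perfect matching between their ports to get $G$. Give the pendant edges weight $1-\eta$, where $0<\eta<1$, and all other edges weight $1$. A hub--port edge has load $2k-1-\eta$ and a pendant edge has load $k(1-\eta)$, so (P1) holds. The edges outside $H$ have slack $1$, so (P2) and (P3) hold. Finally, $\mu(H)\le2k$ and $\mu(G)\ge k+2k(1-\eta)$. Let $\eta\to0$.
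\end{proof}

\section{All Parameters via Sparse Unfolding}

To recover the remaining values of $\rho$, we return to the unfolded graph. In this section the weights are integers in $[1,W]$; rational weights can be scaled.

The \emph{unfolding} $G^\times$ of $G$ \cite{KLST01} is an unweighted graph with vertices $u^1,\dots,u^W$ for each vertex $u$. Each edge $e=uv$ has $w_e$ \emph{copies} $u^iv^j$, one for each pair $i,j\ge1$ with $i+j=w_e+1$. The \emph{support} of $H\subseteq G^\times$, called its refolding in \cite{BDL21}, is the subgraph of $G$ formed by the edges with a copy in $H$. An \emph{unfolded $(\beta,\beta^-)$-EDCS} of $G$ is the support of a $(\beta,\beta^-)$-EDCS of $G^\times$. For unit weights, this is again Definition~\ref{def:edcs}.

\begin{theorem}\label{thm:unfold}
Let $\beta>\beta^-\ge1$ and $b=\beta-1$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Every weighted bipartite graph has a subgraph of maximum degree at most $b^2$ that contains an unfolded $(\beta,\beta^-)$-EDCS. This subgraph can be found in time polynomial in $n$, $\beta$, and $\log W$. After doubling all weights, the same holds for general graphs with degree $2b^2$.
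\item In weighted bipartite graphs, the approximation ratio of the unfolded $(\beta,\beta^-)$-EDCS is exactly $\rho(\beta,\beta^-)$.
\item Let $\beta\ge16$ and $K=\floor{b^2/4}$. In weighted general graphs, the approximation ratio of the unfolded $(\beta,\beta-1)$-EDCS is exactly $\frac{b^2-2K}{b^2-K}=\rho(\beta,\beta-1)$.
\end{enumerate}
\end{theorem}

The ratio in (iii) is $2/3$ for odd $\beta$, and $\frac{2K+1}{3K+1}>\frac23$ for even $\beta$.

The new parts are (i) and (iii). Part (ii) is the refolding argument of \cite{KLST01,BDL21}, which we recall. Let $H$ be an EDCS of the bipartite graph $G^\times$, with support $F$. By Egerv\'ary's theorem there are integers $y_u\ge0$ with sum $\mu(F)$ and with $y_u+y_v\ge w_{uv}$ on $F$. The vertices $u^i$ with $i\le y_u$ cover $H$. Also, the copies of a matching of $G$ form a matching of $G^\times$. Hence $\mu(F)\ge\mu(H)\ge\rho\,\mu(G^\times)\ge\rho\,\mu(G)$. Unit weights show that this is tight.

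\subsection{A Sparse Support}

Let $X$ be an unweighted bipartite graph with sides $L$ and $R$. For $H\subseteq X$ put
\[
\Psi(H)=(2b+1)|H|-\sum_v\deg_H(v)^2.
\]
Inserting an edge with degree sum at most $b-1$ increases $\Psi$. So does deleting an edge with degree sum at least $b+2$. Thus every maximizer of $\Psi$ is a $(\beta,\beta-1)$-EDCS, and therefore a $(\beta,\beta^-)$-EDCS.

For $t=0,\dots,2b$, let $i_t=\ceil{t/2}$ and $j_t=\ceil{(2b-t)/2}$. Call a subgraph \emph{$t$-bounded} if its degrees are at most $i_t$ on the left and at most $j_t$ on the right. Let $\nu_t(X)$ be the largest number of edges in a $t$-bounded subgraph of $X$. The next claim uses the standard decomposition of a convex dual problem into cut problems by thresholding; see, e.g., \cite{Hoc01}.

\begin{claim}\label{clm:sum}
$\max_{H\subseteq X}\Psi(H)=\sum_{t=0}^{2b}\nu_t(X)$.
\end{claim}

\begin{proof}
Fix a large integer $N$. Consider the linear program
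\[
\text{maximize }(2b+1)\sum_ex_e-\sum_v\sum_{i=1}^N(2i-1)\xi_{v,i}
\quad\text{subject to}\quad\sum_{e\ni v}x_e\le\sum_{i=1}^N\xi_{v,i}\ \text{ for all }v,
\]
with all variables in $[0,1]$. Its matrix is totally unimodular, so its value is $\max\Psi$ and its dual has an integral optimum. For integers $p\ge0$ we have $\sum_{i\ge1}(p-2i+1)^+=\floor{p^2/4}=\sum_{t=0}^{p-1}\ceil{t/2}$. Duality therefore gives
\begin{equation}\label{eq:psi}
\max\Psi=\min_{p_v\in\{0,\dots,2b+1\}}\ \sum_v\floor{p_v^2/4}+\sum_{uv\in X}(2b+1-p_u-p_v)^+.
\end{equation}
By the max-flow min-cut theorem,
\begin{equation}\label{eq:cut}
\nu_t(X)=\min_{S\subseteq L\cup R}\ i_t|S\cap L|+j_t|S\cap R|+|\{e\in X:e\cap S=\emptyset\}|.
\end{equation}

Given an optimal $p$ in \eqref{eq:psi}, let $S_t=\{u\in L:p_u>t\}\cup\{v\in R:p_v>2b-t\}$. An edge $uv$ with $u\in L$ avoids $S_t$ exactly when $p_u\le t\le2b-p_v$. So the values of the sets $S_t$ in \eqref{eq:cut} sum to the value of $p$ in \eqref{eq:psi}. This gives $\sum_t\nu_t\le\max\Psi$.

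Conversely, take optimal sets $S_t$, and let $p_v$ be the number of them containing $v$. The vertex $v$ contributes at least $\sum_{t<p_v}\ceil{t/2}=\floor{p_v^2/4}$ to $\sum_t\nu_t$. An edge $uv$ contributes at least $(2b+1-p_u-p_v)^+$. Hence $\sum_t\nu_t\ge\max\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}(i)]
Let $G$ be bipartite, and give $G^\times$ the inherited bipartition. Let $N_t$ be a $t$-bounded subgraph of $G$ of maximum weight, and let $F=\bigcup_tN_t$. Each $N_t$ is found by a minimum cost flow computation. Since $N_0$ and $N_{2b}$ are empty, $F$ has maximum degree at most $\sum_{t=1}^{2b-1}\ceil{t/2}=b^2$.

The copies of the edges of $N_t$ form a $t$-bounded subgraph of $F^\times$, so $\nu_t(F^\times)\ge w(N_t)$. By duality and total unimodularity, there are integers $y_u\ge0$ with
\[
w(N_t)=i_t\sum_{u\text{ left}}y_u+j_t\sum_{v\text{ right}}y_v+\sum_{uv\in G}(w_{uv}-y_u-y_v)^+.
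\]
Exactly $(w_{uv}-y_u-y_v)^+$ copies of $uv$ avoid the set $S=\{x^i:i\le y_x\}$. So \eqref{eq:cut} gives $\nu_t(G^\times)\le w(N_t)$.

Thus $\nu_t(F^\times)=\nu_t(G^\times)$ for all $t$. By Claim~\ref{clm:sum}, a maximizer of $\Psi$ in $F^\times$ is also a maximizer in $G^\times$. It is therefore an EDCS of $G^\times$ whose support lies in $F$.

Now let $G$ be a general graph with even weights. Let $G'$ be its bipartite double cover, in which each edge $uv$ gives two edges $u_Lv_R$ and $v_Lu_R$ of weight $w_{uv}/2$. The map $u^{2i-1}\mapsto u_L^i$, $u^{2i}\mapsto u_R^i$ is an isomorphism from $G^\times$ to $(G')^\times$. It sends the copies of $uv$ to the copies of these two edges. Apply the bipartite case to $G'$ and project to $G$. This at most doubles the degree bound.
\end{proof}

\subsection{General Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}(iii)]
For the upper bound, let $a=\floor{b/2}$ and $a'=\ceil{b/2}$, so that $aa'=K$. Take $a$ copies of $T(a,a')$ and $a'$ copies of $T(a',a)$. Each group has $K$ ports, and we add a perfect matching between the two sets of ports. The blocks form a $(\beta,\beta-1)$-EDCS of this unweighted bipartite graph. There are $a^2+a'^2=b^2-2K$ hubs, so the ratio is $(b^2-2K)/(b^2-K)$.

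For the lower bound, let $H$ be a $(\beta,\beta-1)$-EDCS of $G^\times$ with support $F$. We apply the charging scheme to $F$, now with $d(u,s)=\deg_H(u^{\ceil s})$. Put
\[
\kappa=b^2-2K,\quad\Gamma=b^2-K,\quad\gamma=\beta/2,\quad\phi(d)=\min\{(bd-K)^+,\kappa\}.
\]
The function $\phi$ is nondecreasing and satisfies $\phi(d)+\phi(b-d)=\kappa$. Also $\phi(d)\le d^2$ for every integer $d$, since $d(b-d)\le K$.

Say that $e=uv$ is \emph{chosen} at $(u,s)$ if it has a copy in $H$ at $u^{\ceil s}$. For non-integral $s\in(0,w_e)$, the levels $(u,s)$ and $(v,w_e-s)$ correspond to the two ends of one copy.

Each chosen edge $e\notin M^*$ gives income $d-\beta\chi_e$. By \eqref{eq:cover} and the EDCS upper bound, the incomes at corresponding levels sum to at most $0$. At an endpoint of $o\in M^*$, a level $s\le w_o$ has need $\kappa\chi_o$ if $o$ is chosen there, and need $\phi(d)$ otherwise. The needs at corresponding levels sum to at least $\kappa$, by \eqref{eq:cover} or by the EDCS lower bound. An active edge outside $M^*$ adds at most $\gamma$ to $D$. As before, we bound $D$ for each common value $\chi$.

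\smallskip\noindent\emph{Levels where an edge of $M^*$ is chosen.} Here $D=\kappa\chi+(d-1)(\beta\chi-d)$. This is at most $0$ for $\chi=0$, at most $\kappa+K=\Gamma$ for $\chi=1$, and at most $\kappa/2+(b-1)^2/16$ for $\chi=1/2$.

\smallskip\noindent\emph{All other levels.} Here $D\le\phi(d)+d(\beta\chi-d)$, which is at most $0$ for $\chi=0$.

For $\chi=1$, let $J=\beta-d$. If $J\ge\sqrt\beta+1$, then $bd-K+dJ=\Gamma+d-(J-1)^2\le\Gamma$. Since also $dJ\le\beta^2/4\le\Gamma$, we get $D\le\Gamma$. Otherwise $J<\sqrt\beta+1\le\beta/2-\sqrt{\beta/2}$, because $\beta\ge16$. Then $dJ\le\beta^2/4-\beta/2\le K$, and so $D\le\kappa+K=\Gamma$.

For $\chi=1/2$, maximizing over $d$ gives $D\le\max\{\beta^2/16,\ (3b+1)^2/16-K\}$.

\smallskip
It remains to compare the bounds for $\chi=1/2$ with $\Gamma/2-\gamma$. We have $\beta^2/16\le\kappa/2$. Using $4K\ge b^2-1$, we also have
\begin{align*}
\frac\Gamma2-\gamma-\Big(\frac\kappa2+\frac{(b-1)^2}{16}\Big)&\ge\frac{b^2-6b-11}{16},\\
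\frac\Gamma2-\gamma-\Big(\frac{(3b+1)^2}{16}-K\Big)&\ge\frac{b^2-14b-11}{16}.
\end{align*}
Both right-hand sides are positive for $b\ge15$. Lemma~\ref{lem:charge} now gives $\kappa\mu(G)\le\Gamma\mu(F)$.
\end{proof}

\section{Conclusion}

The exact ratios of the EDCS can be attained in weighted graphs by sparsifiers whose degrees do not depend on the weights. A local rule based on truncated weights reaches $2/3$ in general graphs with maximum degree $16$. In bipartite graphs, a sparse unfolded EDCS attains the ratio of \cite{ABR24} for every choice of parameters.

Several questions remain open. We have not determined the exact ratio of the weighted EDCS outside the range of Theorem~\ref{thm:main}, and our bound on its local search is only pseudo-polynomial. The construction in Theorem~\ref{thm:unfold} runs in polynomial time, but it uses global flow computations and its degree is quadratic in $\beta$. It would be useful to obtain the same ratios with degree $O(\beta)$ by a local algorithm.

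\end{document}
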